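# Higgs boson mass, neutrino masses and keV dark matter at large neutrino Yukawa coupling in $U(1)_R$ lepton number models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $U(1)_R$ lepton number model of Chakraborty and Roy, a neutrino Yukawa coupling $f\sim1$ raises the tree level Higgs boson mass. The neutrino then stays light only through a cancellation, while keV dark matter needs $f\sim10^{-4}$. We remove both restrictions and strengthen the Higgs mass bound. For any number of singlets, we bound the tree level mass in terms of the singlet admixture $\theta$ of a light neutrino and the singlet soft mass $\tilde m$. If the singlet and triplet couplings to the higgsino are negligible, 125 GeV requires $\theta\tilde m\geq64$ GeV however large $f$ is, and this constant is optimal. We then add two singlets of R-charge zero, the smallest extension that works for generic parameters. With one right handed neutrino and $f\sim1$, this model has a 125 GeV Higgs boson and a complete neutrino mass matrix at the tree level. At the same parameter point it has a keV sterile neutrino whose freeze-in abundance is that of dark matter.

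## 1 Introduction

A supersymmetric theory of the TeV scale has to account for a Higgs boson heavier than the $Z$ boson. One would also like it to explain neutrino masses and dark matter. Models in which a continuous R-symmetry acts as lepton number connect these questions, because a sneutrino serves as the down type Higgs field [1–3].

Chakraborty and Roy [4] added one right handed neutrino superfield to such a model and found, at the tree level,

$$m_h^2\leq M_Z^2\cos^22\beta+f^2v^2\sin^22\beta. \tag{1.1}$$

Their model has two separate regimes. For $f\sim1$ the right hand side reaches $(125\text{ GeV})^2$, but there is no sterile neutrino dark matter. For $f\sim10^{-4}$ there is a keV sterile neutrino, but the second term is negligible. Both regimes impose a relation between a superpotential mass and the Dirac bino mass, and only one active neutrino has a tree level mass. The sub-keV dark matter benchmarks of Ref. [4] are also excluded by structure formation [5].

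Later studies of the small $f$ regime [6] and the large $f$ regime [7] keep both eq. (1.1) and the imposed relation. Tree level neutrino masses have been obtained with other R-charge assignments [8], in which the sneutrino is not a Higgs field and the $f^2$ term is absent.

In this work we obtain three results.

1. We replace eq. (1.1) by a stronger bound, which holds for any number of singlets and stays finite as $f\to\infty$ at fixed $\theta\tilde m$. At the large $f$ benchmark of Ref. [4] it lowers the limit from 125 GeV to below 105 GeV.
2. We find the smallest singlet sector in which the R-symmetry alone keeps three active neutrinos and a sterile neutrino light for $f\sim1$.
3. We show that this sector can give any neutrino mass matrix at the tree level. We exhibit one point that has the Higgs mass, the oscillation data and the dark matter abundance together.

Several ingredients are known. A quartic coupling which survives the decoupling of a Dirac pair of singlets is the mechanism of the Dirac NMSSM [9]. Massless neutrinos from unequal numbers of oppositely charged fermions underlie the inverse seesaw [10], where a surplus singlet has been proposed as dark matter [11]. R-breaking superpotential masses, supplemented by extra fields to fit neutrino data, were considered in Ref. [2]. Freeze-in [12] from higgsino decays is familiar for axinos [13]. What we add is the bound relating the Higgs mass to neutrino mixing, and the minimal model in which the two regimes of Ref. [4] merge.

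Section 2 defines the models and Section 3 treats their vacuum. Section 4 counts the massless fermions and derives the bound. R-symmetry breaking is introduced in Section 5 and dark matter is discussed in Section 6. Section 7 gives a benchmark point, and Section 8 concludes.

## 2 $U(1)_R$ model with several singlets

We take the fields of Ref. [4], but allow $n$ singlets $\hat N^c_k$ of R-charge 2 and $m$ singlets $\hat\Phi_j$ of R-charge 0. The Dirac partner of the bino is $\hat S\equiv\hat\Phi_1$, and those of the wino and gluino are $\hat T$ and $\hat O$.

| | $\hat Q,\hat U^c,\hat D^c$ | $\hat L,\hat H_u,\hat\Phi_j,\hat T,\hat O$ | $\hat E^c,\hat R_d,\hat N^c_k$ |
|---|---|---|---|
| $U(1)_R$ | 1 | 0 | 2 |

*Table 1: R-charges. The heavy doublets $\hat H_d$ and $\hat R_u$ are integrated out, as in Ref. [4].*

The superpotential is

$$W=\hat H_u(\mu_u+\lambda_j\hat\Phi_j+2\lambda_T\hat T)\hat R_d+\hat N^c_k\,(f_{k\alpha}\hat L_\alpha\hat H_u-M_{kj}\hat\Phi_j)+W_{\rm Yuk}, \tag{2.1}$$

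where $W_{\rm Yuk}$ contains the $H_uQU^c$, $LLE^c$ and $LQD^c$ terms. Following Ref. [4], we omit other couplings of $\hat N^c$ and the trilinear soft terms.

The model of Ref. [4] has $(n,m)=(1,1)$ and $M_{11}=M_R$. By the *four singlet model* we mean $(n,m)=(1,3)$, with $\hat\Phi=(\hat S,\hat X,\hat Y)$, $\lambda_T=0$ and singlet mass term $-M\hat N^c\hat X$.

Only one sneutrino, of flavor $a$, has a vev. We write $\langle H_u^0\rangle=v_u=v\sin\beta$ and $\langle\tilde\nu_a\rangle=v_a=v\cos\beta$, with $v=174$ GeV and $\tan\beta\geq1$. We also define

$$M_W^2=\tfrac12g^2v^2,\qquad M_0^2=\tfrac12g'^2v^2=M_Z^2-M_W^2=(43.1\text{ GeV})^2,$$

and the higgsino mass $\gamma=\mu_u+\lambda_j\langle\Phi_j\rangle+\lambda_T\langle T\rangle\neq0$.

### 2.1 Soft terms and the scalar potential

For the neutral scalars of R-charge zero, with $H\equiv H_u^0$, the potential is

$$V=\sum_k|F_k|^2+|F_R|^2+\tfrac12D_Y^2+\tfrac12D_3^2+V_{soft}, \tag{2.2}$$

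$$\begin{aligned}
F_k&=f_{k\alpha}\tilde\nu_\alpha H-M_{kj}\Phi_j, & D_Y&=\tfrac{g'}2\big(|H|^2-|\tilde\nu|^2\big)+\sqrt2M_1^D(S+S^*),\\
F_R&=(\mu_u+\lambda_j\Phi_j+\lambda_TT)H, & D_3&=\tfrac g2\big(|\tilde\nu|^2-|H|^2\big)+\sqrt2M_2^D(T+T^*).
\end{aligned}$$

The Dirac gaugino masses $M^D_{1,2}$ [14] are taken real. The soft potential contains the R-symmetric quadratic terms, including $H_u\tilde L_\alpha$, and tadpoles for the $\Phi_j$.

We define $\tilde m^2$ as the smallest non-negative number for which the part of $V_{soft}$ quadratic in the $\Phi_j$ is at most $\tilde m^2\sum_j|\Phi_j|^2$. In the model of Ref. [4] it is $m_S^2+|b_S|$.

## 3 The scalar sector

### 3.1 Symmetry breaking

We first show that the vacua needed below exist. Set $\lambda_j=\lambda_T=0$, and give the $\Phi_j$ a common soft mass $\tilde m$ and the triplet a soft mass $m_T$. Choose any $v_u$, $v_a$ and $\bar\Phi_j$, where a bar denotes a vacuum value.

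Any field configuration can be brought to the gauge $H_u^+=0$. We discard all squared auxiliary fields except those in eq. (2.2), which can only lower the potential. We keep the contributions of all scalars to $D_Y$ and $D_3$. Next we write

$$|F_k|^2=|F_k-\bar F_k|^2+2\,{\rm Re}(\bar F_k^*F_k)-|\bar F_k|^2,$$

and likewise for the $D$-terms.

Apart from the completed squares, what remains is a polynomial of degree two in the fields. Its masses, its $H\tilde\nu_\alpha$ terms and its singlet tadpoles can be set by the soft parameters. Its term linear in $T$ fixes $\bar T$ through $m_T^2\bar T=-\sqrt2M_2^D\bar D_3$. We can therefore arrange that

$$\begin{aligned}
V-\bar V\geq{}&\sum_k|F_k-\bar F_k|^2+\tfrac12(D_Y-\bar D_Y)^2+\tfrac12(D_3-\bar D_3)^2+M_A^2|H\cos\beta-\tilde\nu_a^*\sin\beta|^2\\
&+\tilde m^2\sum_j|\Phi_j-\bar\Phi_j|^2+m_T^2|T-\bar T|^2+\sum_\phi m_\phi^2|\phi|^2 .
\end{aligned}\tag{3.1}$$

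Here $\phi$ runs over all other scalars. Their squared masses are positive when $M_A$ and the other soft masses are well above $v$.

The right hand side is non-negative, so the chosen point is a global minimum. The discarded terms vanish on the neutral fields of R-charge zero. For those fields eq. (3.1) is an equality and gives their mass matrix.

### 3.2 The Higgs boson of the four singlet model

For real parameters, the real fluctuation $\delta X$ enters eq. (3.1) as $(u-M\delta X)^2+\tilde m^2\delta X^2$, where $u$ is linear in the doublet fluctuations. Eliminating $\delta X$ from the eigenvalue equation leaves

$$u^2\,\frac{\tilde m^2-m_h^2}{\tilde m^2-m_h^2+M^2}.$$

The fields $S$ and $T$ act in the same way, with $M$ replaced by $2M_1^D$ and $2M_2^D$. For $m_h\ll\tilde m,m_T$ the three suppression factors are

$$r_X=\frac{\tilde m^2}{\tilde m^2+M^2},\qquad r_S=\frac{\tilde m^2}{\tilde m^2+4(M_1^D)^2},\qquad r_T=\frac{m_T^2}{m_T^2+4(M_2^D)^2}.$$

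When the other doublets have masses of order $M_A\gg v$, the light state lies along $(\delta H,\delta\tilde\nu_a)\propto(v_u,v_a)$. Hence

$$m_h^2=r_Xf_a^2v^2\sin^22\beta+(r_TM_W^2+r_SM_0^2)\cos^22\beta+{\cal O}(v^4/M_A^2). \tag{3.2}$$

The first term has the form found in Ref. [9].

## 4 Neutrino sector in the R-symmetric case

### 4.1 Massless neutral fermions

The Dirac mass matrix joins the $n+3$ fermions $(\tilde b,\tilde w^0,\tilde R_d^0,N_k^c)$ of R-charge $+1$ to the $m+5$ fermions $(\tilde\Phi_j,\tilde T^0,\tilde H_u^0,\nu_\alpha)$ of R-charge $-1$. A massless state of the second kind has components $(x_j,x_T,x_H,\ell_\alpha)$ obeying

$$\sqrt2M_1^Dx_S=g'(v_a\ell_a-v_ux_H), \tag{4.1}$$
$$\sqrt2M_2^Dx_T=-g(v_a\ell_a-v_ux_H), \tag{4.2}$$
$$\gamma x_H=-v_u(\lambda_jx_j+\lambda_Tx_T), \tag{4.3}$$
$$M_{kj}x_j=v_uf_{k\alpha}\ell_\alpha+v_af_{ka}x_H. \tag{4.4}$$

The index $a$ is never summed. The number of independent solutions is at least

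$$n_0=m+2-n. \tag{4.5}$$

This count uses only the R-charges, so R-symmetric loop corrections cannot reduce it.

For generic parameters there are exactly $\max(0,n_0)$ solutions. To see this, take $\lambda_j=\lambda_T=0$. Eqs. (4.1)–(4.3) then fix $x_S$, $x_T$ and $x_H$, and eq. (4.4) imposes $n$ freely adjustable conditions on the other $m+2$ components. The matrix thus has maximal rank at some point, and hence everywhere outside the zeros of a nonzero polynomial.

The model of Ref. [4] has $n_0=2$, so its third light neutrino requires a cancellation. For $\lambda_S=\lambda_T=0$, eqs. (4.1) and (4.4) give the relation imposed there,

$$M_R=\sqrt2fM_1^D\tan\beta/g'. \tag{4.6}$$

If this fails by a fraction $\epsilon$, the determinant divided by the three heavy masses gives a Dirac mass

$$m_D\simeq\epsilon\,\frac{fv_uM_1^D}{\sqrt{M_R^2+(M_1^D)^2}}.$$

At the large $f$ benchmark BP-7 of Ref. [4], $m_D\simeq16\,\epsilon$ GeV. The partner state is mostly bino, with a Majorana mass of 167 MeV. A seesaw mass below 0.05 eV therefore needs $\epsilon\lesssim2\times10^{-7}$.

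### 4.2 A bound on the Higgs boson mass from neutrino mixing

We now allow any $n$ and $m$, complex couplings, and any local minimum with the vevs of Section 2. We assume that three active neutrinos are massless in the R-symmetric limit, whether by counting or by cancellation.

One combination of them has $\ell_b=0$ for $b\neq a$ and is mostly $\nu_a$. We normalize it by $\ell_a+x_H\cot\beta=1$ and define its singlet admixture by

$$\theta^2=\sum_j|x_j|^2 .$$

Eqs. (4.4) and (4.1) become

$$M_{kj}x_j=f_{ka}v_u,\qquad \sqrt2M_1^Dx_S=g'v\left(\cos\beta-x_H/\sin\beta\right). \tag{4.7}$$

The first relation shows that moving the singlet *scalars* along the *fermionic* vector $x$ relaxes all the $F_k$ at once. We therefore consider, for any real $t$, the curve

$$H=v_u\sqrt{1+2s},\qquad\tilde\nu_a=v_a\sqrt{1+2s},\qquad\Phi_j=\bar\Phi_j+2st\,v_ax_j, \tag{4.8}$$

with all other fields fixed. Every doublet bilinear is linear in $s$. Using eq. (4.7), we find exactly

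$$\begin{aligned}
F_k-\bar F_k&=s\,f_{ka}v^2\sin2\beta\,(1-t),\\
D_3-\bar D_3&=s\,gv^2\cos2\beta,\\
D_Y-\bar D_Y&=s\,g'v^2\left[4t(\cos^2\beta-\cot\beta\,{\rm Re}\,x_H)-\cos2\beta\right],\\
|F_R|^2&=v_u^2(1+2s)\,|\gamma+2st\,v_a\,\lambda\!\cdot\!x|^2,
\end{aligned}$$

where $\lambda\cdot x=\lambda_jx_j$. The coefficient of $s^2$ in $V_{soft}$ is at most $4t^2v_a^2\theta^2\tilde m^2$.

Since the vacuum is stationary, the coefficient of $s^2$ in $V$ is the scalar mass matrix evaluated on the tangent to the curve. This tangent is orthogonal to the Goldstone modes, and its squared norm is $v^2(1+4t^2\theta^2\cos^2\beta)\geq v^2$. We define

$$A=v^2\sin^22\beta\sum_k|f_{ka}|^2,\qquad B=4\theta^2\tilde m^2\cos^2\beta .$$

The variational principle then bounds the mass $m_h$ of the lightest neutral scalar, for every real $t$:

$$\boxed{\begin{aligned}
m_h^2\leq{}&A(1-t)^2+Bt^2+M_W^2\cos^22\beta+M_0^2\left[4t(\cos^2\beta-\cot\beta\,{\rm Re}\,x_H)-\cos2\beta\right]^2\\
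&+4t^2v_u^2\cos^2\beta\,|\lambda\!\cdot\!x|^2+8tv\sin^2\beta\cos\beta\,{\rm Re}(\gamma^*\lambda\!\cdot\!x).
\end{aligned}} \tag{4.9}$$

No decoupling limit or expansion in mixing angles has been used. The choice $t=0$ gives eq. (1.1).

Consider now $\lambda_j=\lambda_T=0$, so that $x_H=0$. This describes BP-7 of Ref. [4], where $\lambda_S=10^{-5}$. Minimizing over $t$ gives

$$\boxed{m_h^2\leq M_Z^2\cos^22\beta+A-\frac{\left(A+4M_0^2\cos^2\beta\cos2\beta\right)^2}{A+B+16M_0^2\cos^4\beta}.} \tag{4.10}$$

The choice $t=1$ instead removes the Yukawa couplings. With $z=\cos^2\beta$ it gives

$$m_h^2\leq M_W^2(1-2z)^2+M_0^2(1+2z)^2+4z\theta^2\tilde m^2 .$$

The right hand side is convex on $0\leq z\leq\frac12$, so it is largest at an endpoint. Therefore

$$\boxed{m_h^2\leq\max\left\{M_Z^2,\;4(M_Z^2-M_W^2)+2\theta^2\tilde m^2\right\}.} \tag{4.11}$$

A tree level mass of 125 GeV thus requires $\theta\tilde m\geq64$ GeV.

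An $f$-independent bound also holds for general $\lambda_j$ and $\lambda_T$. At $t=1$ and $x_H=0$, the two gauge terms in eq. (4.9) sum to at most $M_Z^2$, by the same convexity and $2M_0<M_Z$. Restoring $x_H$ with the triangle inequality, and using $|\lambda\cdot x|\leq|\lambda|\theta$, we obtain

$$m_h^2\leq M_Z^2(1+2|x_H|)^2+4\theta^2\cos^2\beta\,(\tilde m^2+|\lambda|^2v_u^2)+8\theta\,|\lambda||\gamma|\,v\sin^2\beta\cos\beta. \tag{4.12}$$

At fixed $\tilde m$, $\gamma$ and $\lambda$, any excess of $m_h$ over $M_Z$ disappears together with the neutrino mixing.

### 4.3 Optimality and consequences

Eq. (4.10) cannot be improved at given $f$, $\beta$ and $\theta\tilde m$. Take the model of Ref. [4] with $\lambda_S=\lambda_T=0$, the relation (4.6) and the vacuum (3.1). Then $\theta=fv_u/M_R$.

Let $M_A$, $m_T$ and the $m_\phi$ tend to infinity. The remaining CP-even fields are the radial doublet mode and ${\rm Re}\,S$, and the tangents to the curves (4.8) span exactly this space. The estimate of $V_{soft}$ is also an equality.

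Finally let $\theta\to0$ at fixed $\theta\tilde m$. The field ${\rm Im}\,S$ becomes infinitely heavy, the squared norm of the tangent tends to $v^2$, and eq. (4.10) becomes an equality. Taking in addition $\tan\beta=1$ and formally $f\to\infty$ gives $m_h^2\to4M_0^2+2\theta^2\tilde m^2$. So the constant 64 GeV is optimal as well.

BP-7 has $f=0.9$, $\tan\beta=2.6$, $M_R=7.4$ TeV and $m_S=7.39$ TeV, so $A\simeq B\simeq1.10\times10^4\text{ GeV}^2$. Eq. (1.1) allows 125 GeV. The last term of eq. (4.10) subtracts $4.7\times10^3\text{ GeV}^2$, which leaves $m_h<105$ GeV at the tree level.

The admixture $\theta$ is observable. Let the columns of $K$ be the active components of an orthonormal basis of massless states. The non-unitarity $\eta$ of lepton mixing is defined, to first order, by $KK^\dagger=1-2\eta$. The shortest solution with active part $\ell$ has squared norm $\ell^\dagger(KK^\dagger)^{-1}\ell$. For this solution $\theta^2+|x_T|^2+|x_H|^2=2\eta_{aa}$ to leading order. With $m_h=125$ GeV, eq. (4.11) then gives a *lower* limit,

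$$\eta_{aa}\gtrsim2\times10^{-5}\left(\frac{10\text{ TeV}}{\tilde m}\right)^2. \tag{4.13}$$

### 4.4 The smallest singlet sector

For $n=0$, eq. (4.9) at $t=0$ gives $m_h\leq M_Z$. A tree level mass of 125 GeV therefore needs $n\geq1$.

For generic parameters, massless fermions of R-charge $+1$ occur only if $n_0<0$, in which case no neutrino is massless. Three active neutrinos and one sterile neutrino therefore need $n_0\geq4$, that is, $m\geq n+2$.

Hence $(n,m)=(1,3)$ is the unique smallest choice. We now show that it is sufficient.

## 5 R-symmetry breaking

In the four singlet model we add the small terms

$$W'=\tfrac12\mu_S\hat S^2+\mu_{SX}\hat S\hat X+\tfrac12\mu_X\hat X^2+\tfrac12m_Y\hat Y^2+c_\alpha\hat L_\alpha\hat H_u. \tag{5.1}$$

Their smallness is technically natural, because $U(1)_R$ is restored when they vanish. The same holds for $\lambda_Y$: we take the phase symmetry of $\hat Y$ to be broken only by $\lambda_Y$ and $m_Y$. For convenience we choose $\bar\Phi_j=0$, so that $\gamma=\mu_u$.

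### 5.1 Neutrino mass matrix at the tree level

To first order in $W'$, the light mass matrix is the R-breaking mass matrix restricted to the solutions of eqs. (4.1)–(4.4). For $\lambda_Y\to0$ the fermion $\tilde Y$ decouples with mass $m_Y$. The other solutions are labelled by $\ell$, with

$$x_S=\sigma(\ell_a-x_H\tan\beta),\qquad x_X=\frac{v_u\,f\!\cdot\!\ell+v_af_ax_H}{M},\qquad x_H=-\frac{v_u}{\mu_u}(\lambda_Sx_S+\lambda_Xx_X), \tag{5.2}$$

where $\sigma=M_0\cos\beta/M_1^D$. Up to wave function factors $1+{\cal O}(\eta)$, the active mass matrix is given by

$$\ell^Tm_\nu\ell=\mu_Sx_S^2+2\mu_{SX}x_Sx_X+\mu_Xx_X^2+2(c\!\cdot\!\ell)\,x_H. \tag{5.3}$$

The $c_\alpha$ can also induce small vevs of $R_d$ and $\tilde N^c$. These add only terms quadratic in $x_S$ and $x_X$, which we absorb in $\mu_S$, $\mu_{SX}$ and $\mu_X$.

Suppose that $f$ does not point along flavor $a$. Let $w\neq0$ be the flavor vector with $w_a=0$ and $f\cdot w=0$. All three quantities in eq. (5.2) vanish at $\ell=w$, so

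$$w^Tm_\nu w=0. \tag{5.4}$$

This is the only restriction on $m_\nu$. To prove it, choose a linear form $u(\ell)$ with $u(w)=1$ and use $(\ell_a,\,f\cdot\ell,\,u)$ as coordinates. A matrix obeying eq. (5.4) has no $u^2$ term, so

$$\ell^Tm_\nu\ell=Q+2up,$$

where $Q$ is quadratic and $p$ is linear in $(\ell_a,f\cdot\ell)$.

Set $x_H=\varepsilon p$ and $c\cdot\ell=u/\varepsilon$. For small $\varepsilon$, the first two relations in eq. (5.2) define independent linear forms $x_S$ and $x_X$ in $(\ell_a,f\cdot\ell)$. Expressing $\varepsilon p$ through them determines $\lambda_S$ and $\lambda_X$, both of order $\varepsilon$. Expressing $Q$ through them determines $\mu_S$, $\mu_{SX}$ and $\mu_X$. Eq. (5.3) then reproduces the given matrix.

For any complex symmetric $m_\nu$, eq. (5.4) is a homogeneous quadratic equation in the two components of $w$, and it always has a nonzero solution. That solution fixes only the ratio of the two couplings $f_b$ with $b\neq a$. Therefore *every* neutrino mass matrix arises at the tree level, for any choice of $a$. The coupling $f_a$, which sets the Higgs mass, remains free.

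### 5.2 Case with conserved electron number

If $f_e$ and $f_\mu$ are both of order one, the limit $|\eta_{e\mu}|<1.2\times10^{-5}$ [15] requires $M$ of tens of TeV. This is avoided if the R-symmetric theory conserves electron number.

We take $a=\mu$, an option also studied in Ref. [2], and $f=(0,f_\mu,f_\tau)$. The charged lepton of flavor $a$ never gets its mass from $LLE^c$. Here it comes from the Yukawa coupling of the heavy $H_d$, for which a vev below 1 GeV suffices.

Now $w$ points along $e$, and eq. (5.4) reads

$$(m_\nu)_{ee}=0. \tag{5.5}$$

Only $c_e$ violates electron number, and it does so by one unit. Eq. (5.5) therefore survives all loop corrections at first order in $W'$.

The consequences of this zero are well known [16]. The three numbers $|U_{ei}|^2m_i$ must form a triangle, which is impossible for inverted ordering. We take $\sin^2\theta_{12}=0.307$, $\sin^2\theta_{13}=0.022$, $\Delta m^2_{21}=7.5\times10^{-5}\text{ eV}^2$ and $\Delta m^2_{31}=2.51\times10^{-3}\text{ eV}^2$, consistent with Ref. [17]. The triangle inequalities then place $m_1$ between 2.3 and 6.4 meV, and $\sum_im_i$ between 61 and 68 meV.

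## 6 Sterile neutrino as keV dark matter

The fourth light state is almost purely $\tilde Y$. It has mass $m_Y$ and interacts through

$${\cal L}=-\lambda_Y\tilde Y(H_u\tilde R_d+\tilde H_uR_d)+{\rm h.c.}$$

Neither its mass nor this coupling involves $f$, which is why it can coexist with $f\sim1$.

**Abundance.** We assume a negligible initial population and reheating above the masses of the doublets. Production proceeds through three decays.

- Each of the eight higgsino states decays to $\tilde Y$ and the light Higgs doublet, with width $\lambda_Y^2\mu_u\sin^2\beta/32\pi$.
- Each of the four states of the scalar $R_d$, of mass $m_R>\mu_u$, decays to $\tilde Y$ and a higgsino, with width $\lambda_Y^2m_R(1-\mu_u^2/m_R^2)^2/16\pi$.
- The heavy Higgs doublet decays in the same way, with $m_R\to M_A$ and a factor $\cos^2\beta$.

The standard freeze-in result for parents with $g_i$ states is [12]

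$$\Omega h^2\simeq\frac{1.09\times10^{27}}{g_*^{3/2}}\,m_Y\sum_i\frac{g_i\Gamma_i}{m_i^2}.$$

It gives

$$\Omega_Yh^2\simeq\frac{1.09\times10^{27}}{g_*^{3/2}}\,\frac{\lambda_Y^2m_Y}{4\pi\mu_u}\left[\sin^2\beta+k(M_A)\cos^2\beta+k(m_R)\right],\qquad k(m)=\frac{\mu_u}m\Big(1-\frac{\mu_u^2}{m^2}\Big)^2. \tag{6.1}$$

This uses Boltzmann statistics and constant $g_*$, and neglects scatterings. The corrections are also proportional to $\lambda_Y^2$, so they only rescale the required coupling. The scalar partner of $\tilde Y$ decays to higgsinos and Higgs bosons, and produces no $\tilde Y$ at this order.

**Free streaming.** Decays to massless particles give a distribution proportional to $q^{-1/2}e^{-q}$, with $q=p/T$ and $\langle q^2\rangle=35/4$. The two scalar decays give colder spectra. We match the root mean square velocity to that of a thermal relic [18], for which $\langle q^2\rangle^{1/2}=3.60$:

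$$\frac{2.96}{m_Y}\left(\frac{10.75}{g_*}\right)^{1/3}=\frac{3.60}{m_{\rm th}}\left(\frac{11.2\text{ eV}}{m_{\rm th}}\right)^{1/3}. \tag{6.2}$$

Published lower limits on $m_{\rm th}$ include 5.7 keV from the Lyman-$\alpha$ forest and 9.7 keV from lensing combined with satellite counts [19].

**Radiative decay.** By eq. (4.3) the sterile state has a higgsino component $-\lambda_Yv_u/\mu_u$. The last term of eq. (5.1) then mixes it with the active neutrinos through the angle

$$\theta_s\simeq\frac{|c|}{m_Y}\,\frac{\lambda_Yv_u}{\mu_u}. \tag{6.3}$$

The resulting width to $\nu\gamma$ is $1.38\times10^{-22}\sin^22\theta_s\,(m_Y/\text{keV})^5\text{ s}^{-1}$ [20].

Loops of heavy particles cannot give an R-symmetric transition moment, because $\tilde Y$ and $\nu$ have the same R-charge. Every contribution needs a factor $\lambda_Y$, an electroweak vev and an R-breaking mass. We have not computed these loops. As a power counting estimate of their largest effect, we also quote the lifetime with $\theta_s$ replaced by the whole higgsino component.

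## 7 A benchmark point

Table 2 gives a point of the type described in Section 5.2. All numbers follow by substitution in the formulas above.

| Parameter | Value | Parameter | Value |
|---|---|---|---|
| $\tan\beta$ | 2 | $\lambda_S,\ \lambda_X$ | 0.152, 0.010 |
| $f_\mu=f_\tau$ | 0.86 | $\lambda_Y$ | $6.7\times10^{-9}$ |
| $\mu_u$ | 1.5 TeV | $\mu_S$ | $-740$ eV |
| $M_A$, $m_R$, other sleptons | 3 TeV | $\mu_{SX}$ | 91 eV |
| $M_1^D=M_2^D$ | 5 TeV | $\mu_X$ | 126 eV |
| $M$ | 10 TeV | $(c_e,c_\mu,c_\tau)$ | $(120,0,0)$ eV |
| $\tilde m=m_T$ | 30 TeV | $m_Y$ | 50 keV |

*Table 2: A point with large neutrino Yukawa coupling and keV dark matter. The equalities between entries only simplify the arithmetic.*

### 7.1 Higgs boson mass

Here $r_X=r_S=r_T=0.9$, and eq. (3.2) gives

$$m_h^2\simeq0.9\,(14331+2993)\text{ GeV}^2=(124.9\text{ GeV})^2 .$$

After a shift of the tadpoles, the couplings $\lambda_j$ add

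$$4\mu_uv_u\,{\rm Re}\,\delta H\;{\rm Re}(\lambda\!\cdot\!\delta\Phi)+v_u^2|\lambda\!\cdot\!\delta\Phi|^2$$

to the quadratic form of eq. (3.1). That form is at least $m_h^2({\rm Re}\,\delta H)^2$ and at least $\tilde m^2|\delta\Phi|^2$. The first added term is therefore at most a fraction $4\mu_uv_u|\lambda|/(m_h\tilde m)<0.04$ of it, and the second is positive and negligible. The vacuum remains a local minimum. The mass $m_h$ moves by less than 2%, which a small change of $f_\mu$ absorbs.

### 7.2 Neutrino masses and mixing

Take the parameters of Section 5.2, with $\sin^2\theta_{23}=1/2$, $\delta=\pi$ and signed masses $(2.35,-8.97,50.15)$ meV. These lie within the $3\sigma$ ranges of Ref. [17] and correspond to

$$m_\nu=\begin{pmatrix}0&-9.0&-1.7\\-9.0&21.0&27.3\\-1.7&27.3&22.5\end{pmatrix}\text{meV}. \tag{7.1}$$

With $\theta_0=f_\mu v_u/M=1.338\times10^{-2}$ and $\sigma=3.85\times10^{-3}$, eq. (5.3) gives, in meV,

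$$\begin{aligned}
m_{\tau\tau}&=\mu_X\theta_0^2=22.6, & m_{e\tau}&=-c_e\lambda_X\theta_0v_u/\mu_u=-1.7,\\
m_{\mu\tau}&=m_{\tau\tau}+\mu_{SX}\sigma\theta_0=22.6+4.7, & m_{e\mu}&=m_{e\tau}-c_e\lambda_S\sigma v_u/\mu_u=-1.7-7.3,\\
m_{\mu\mu}&=m_{\tau\tau}+2\mu_{SX}\sigma\theta_0+\mu_S\sigma^2=22.6+9.4-11.0. &&
\end{aligned}$$

These agree with eq. (7.1) within 0.1 meV. No entry is a small difference of large terms.

The non-unitarity parameters, including the triplet admixture, are

$$(\eta_{\mu\mu},\eta_{\mu\tau},\eta_{\tau\tau})=(1.2,\,0.9,\,0.9)\times10^{-4}.$$

They lie below the 95% limits $(1.4,\,1.8,\,8.9)\times10^{-4}$ of the general fit in Ref. [15]. That fit assumes singlets only, so the comparison for $\eta_{\mu\mu}$ is approximate. Raising $M$, $M^D_{1,2}$, $\tilde m$ and $m_T$ by a common factor lowers $\eta$ quadratically and leaves eq. (3.2) unchanged.

### 7.3 Dark matter

The bracket in eq. (6.1) equals 1.14, and $g_*\simeq115$ gives $\Omega_Yh^2\simeq0.12$. Eq. (6.2) gives $m_{\rm th}\simeq13$ keV, above the limits quoted in Section 6.

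The mixing angle is $\theta_s\simeq2\times10^{-12}$, which corresponds to a radiative lifetime of order $10^{36}$ s. The more conservative power counting estimate gives $10^{31}$ s. Both exceed the INTEGRAL/SPI lower limit, which is of order $10^{28}$ s for masses above 40 keV [21].

## 8 Conclusions and outlook

In these $U(1)_R$ lepton number models, the singlet components of a light neutrino define a direction in which the scalar potential can relax. This gives the bound (4.9) for any singlet sector. When the singlet and triplet couplings to the higgsino vanish, it takes the optimal forms (4.10) and (4.11). A tree level mass of 125 GeV then implies a minimum violation of lepton unitarity at a given singlet soft mass.

Two more singlets than in Ref. [4] are necessary, for generic parameters, to protect four light neutrinos at large Yukawa coupling. They are also sufficient. The cancellation at the level of $10^{-7}$ disappears, the whole neutrino mass matrix arises at the tree level, and keV dark matter coexists with a tree level Higgs mass of 125 GeV. The version that conserves electron number predicts normal ordering, $\sum_im_i\simeq61$–$68$ meV and no observable neutrinoless double beta decay.

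Three questions remain outside this analysis. First, loop corrections to the Higgs mass will change the required $f_a$. Second, the electroweak scale is still tuned: the threshold correction of Ref. [9] is about $(1.5\text{ TeV})^2$ at our benchmark, comparable to $\mu_u^2$. Third, we have treated supersymmetry and R-symmetry breaking as explicit. The relic density assumes that the sector responsible for them, including the gravitino, neither contributes to dark matter nor populates $\tilde Y$. This has to be checked in any specific mediation model.
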